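\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathscr A}
\def\C{\mathscr C}
\def\D{\mathscr D}
\def\G{\mathscr G}
\def\HH{\mathscr H}
\def\M{\mathscr M}
\def\U{\mathscr U}
\def\RE{\mathbb R}
\def\s{\mathsf s}
\def\ep{\varepsilon}
\def\wto{\rightharpoonup}
\def\ExM{\mathsf{Ext}_{\rm M}(A_{\min})}

\begin{document}

\title[Scale Measures and Markovian Extensions]{Scale Measures and Markovian Extensions of Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RE^n$ be a bounded domain with smooth boundary $\Gamma$. Posilicano showed that the form of a Markovian extension of a minimal elliptic operator on $\Omega$ is the Neumann form plus a Markovian form on $\Gamma$, and conjectured that the latter is always closable in $L^2(\Gamma)$. We disprove this for every $n\ge2$ by a conservative diffusion whose boundary form is not closable for any finite reference measure, nor in any $H^\alpha(\Gamma)$ with $\alpha<1/2$. In the plane we replace the conjectured parametrization by an explicit one: the regular extensions without jumps, or with a given jump kernel comparable to a non-increasing L\'evy density, correspond bijectively to pairs made of a scale measure and a killing measure. Some hypothesis on the jumps is necessary. We also give the boundary conditions in the conservative case and determine exactly which planar diffusions have a closable boundary form.
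\end{abstract}

\maketitle

\section{Introduction}
Let $A_{\min}$ be the elliptic operator $\nabla\cdot a\nabla$ with domain $C_c^\infty(\Omega)$, where $\Omega\subset\RE^n$ is a bounded domain with smooth boundary $\Gamma$. A self-adjoint extension $A$ of $A_{\min}$ in $L^2(\Omega)$ is Markovian, $A\in\ExM$, when the form $F_A$ of $-A$ is a Dirichlet form. To list these extensions is to list the symmetric ways of continuing a diffusion after it reaches $\Gamma$.

On an interval a complete list was given by Feller in 1957 \cite{Fe}. In 1959 Wentzell \cite{We} found, under smoothness assumptions, the shape of the boundary conditions in higher dimensions: besides reflection, killing and jumps, they can contain a diffusion along $\Gamma$. In 1969 Fukushima \cite{Fu} described the extensions through Dirichlet spaces on the boundary; see \cite{CF} for the theory that followed. In 2003 Arendt and Warma \cite{AW} identified the regular local extensions whose semigroups lie between the Dirichlet and the Neumann ones with Robin conditions given by measures. This was generalized in \cite{KLSSW}. Diffusion along $\Gamma$ is excluded there.

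Posilicano \cite[Theorems 4.23 and 4.24]{P} proved that the forms of the Markovian extensions are exactly the \emph{closed} forms of the type
\begin{equation}\label{P}
F(u)=F_N(u)+f_b(\gamma_0u),\qquad \D(F)=\{u\in H^1(\Omega):\gamma_0u\in\D(f_b)\}.
\end{equation}
Here $F_N$ is the Neumann form, $\gamma_0$ is the trace and $f_b$ is a Markovian form on $\Gamma$. An analogue for graphs is in \cite{KLSS}. The theorem does not say which $f_b$ make $F$ closed. It is conjectured in \cite[Introduction and Remark 4.29]{P} that such an $f_b$ is always closable in $L^2(\Gamma)$, with the aim of using Dirichlet forms on $\Gamma$ as free parameters.

Taken literally, the conjecture already fails for the singular Robin measures $\kappa$ allowed in \cite{AW}. That defect disappears when $\kappa$ is added to the surface measure. The real questions are therefore whether some change of measure always works and, if not, what the right parameters are.

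After the preliminaries of Section 2, we answer the first question in Section 3 (Theorem \ref{counter}):

\smallskip\noindent
{\it For every $n\ge2$ there is a conservative $A\in\ExM$, whose form is strongly local with core $C^\infty(\bar\Omega)$, such that $f_b$ is not closable in $L^2(\Gamma,\rho)$ for any finite measure $\rho$, nor in $H^\alpha(\Gamma)$ for any $\alpha<1/2$.}
\smallskip

\noindent Since $f_b$ is always closed in $H^{1/2}(\Gamma)$, the exponent is optimal.

In Section 4 we answer the second question in the plane. Let $\Gamma_0\subseteq\Gamma$ be open; its complement carries Dirichlet conditions. For diffusions our main result, Theorem \ref{main}, reads:

\smallskip\noindent
{\it Let $n=2$. The Markovian extensions whose forms are local and regular on $\Omega\cup\Gamma_0$ correspond bijectively to the pairs $(\s,\kappa)$, through
\[
f_b(h)=\int_{\Gamma_0}\Big(\frac{dh}{d\s}\Big)^2d\s+\int_{\Gamma_0}h^2\,d\kappa .
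\]
Here $\s$ is any Borel measure on $\Gamma_0$ which charges every arc and no set of logarithmic capacity zero, taken up to a natural equivalence, and $\kappa$ is any Radon measure charging no $\s$-exceptional set.}
\smallskip

\noindent The scale measure $\s$ may be infinite on every arc, and $dh/d\s$ is defined by duality. The pair determines the form domain too, and smooth functions are not assumed to belong to it. The full theorem allows jumps on $\Gamma$ with any kernel comparable to a non-increasing L\'evy density.

In Section 5 we derive the boundary conditions and characterize the planar diffusions with closable $f_b$ (Theorem \ref{criterion}). We also show that the classification is false for arbitrary jumping measures, and we carry it over to finitely connected domains with rough boundary. We give no explicit list for $n\ge3$ or for non-regular forms.

The work closest to Section 4 is that of Qian, Ying and Zheng \cite{QYZ}. For $1/2<\alpha<1$ they show that every regular Dirichlet subspace of $H^\alpha(\RE)$ is generated by a scale function, and they recognize the proper ones by the capacity of $H^{1-\alpha}(\RE)$. We use the same duality, and their device of truncating a function before cutting it. Their setting has no diffusion term, and their classification leaves out $\alpha=1/2$, where the Hardy inequality they use fails. This is the exponent that arises for planar diffusions. Singular and possibly non-symmetric boundary behaviour of planar Brownian motion was studied, by other methods, by Motoo \cite{Mo} and in \cite{BCMR}. Our scale measures are capacitary measures in the sense of Dal Maso and Mosco \cite{DM}.

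\section{Preliminaries}
\subsection{Notations}
\begin{itemize}
\item $\Omega\subset\RE^n$, $n\ge2$, is bounded, connected and smooth. The symmetric matrix $a$ is smooth in $\Omega$, bounded and uniformly elliptic, and $F_N(u)=\int_\Omega\nabla u\cdot a\nabla u$ on $H^1(\Omega)$.
\item $\sigma$ is the surface measure and $\|\cdot\|_2$ is the norm of $L^2(\Gamma)=L^2(\Gamma,\sigma)$.
\item Forms are real, symmetric and non-negative. We write $f(h)=f(h,h)$, and $f(h)=\infty$ outside the domain $\D(f)$.
\item $K$ is the harmonic extension. It is bounded from $H^{1/2}(\Gamma)$ to $H^1(\Omega)$ and from $C(\Gamma)$ to $C(\bar\Omega)$.
\item $\Gamma_0\subseteq\Gamma$ is open and $X=\Omega\cup\Gamma_0$.
\end{itemize}
Each $h\in H^{1/2}(\Gamma)\cap C_c(\Gamma_0)$ is the trace of functions in $H^1(\Omega)\cap C_c(X)$ arbitrarily close to $Kh$ in $H^1(\Omega)$: multiply $Kh$ by a cut-off and correct by an element of $C_c^\infty(\Omega)$.

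By \emph{weak closedness} we mean the following fact. Let $L$ be a closed operator between Hilbert spaces, the first of which is continuously embedded in an $L^2$ space. If $y_m\in\D(L)$ is bounded in graph norm and $y_m\to y$ in $L^2$, then $y\in\D(L)$ and $y_m\wto y$ weakly for the graph norm. The same holds for closed forms.

If $S\subset\Gamma$ is a compact submanifold of dimension $n-2$, the functions
\begin{equation}\label{log}
w_r(x)=1\wedge\frac{\log^+(r/\operatorname{dist}(x,S))}{\log(1/r)}
\end{equation}
equal $1$ near $S$. As $r\downarrow0$ they tend to $0$ in $H^1(\RE^n)$, hence in $H^{1/2}(\Gamma)$.

\subsection{Boundary forms}
We need only the following part of the theorem in \cite{P}. If $A\in\ExM$, then $\D(F_A)\subseteq H^1(\Omega)$ and $F_A\ge F_N$. This is the Fukushima--Watanabe theorem \cite[Theorem 3.3.1]{FOT}, which holds on any domain. Moreover
\begin{equation}\label{ext}
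F_A(u,v)=F_N(u,v),\qquad u\in\D(F_A),\ v\in H^1_0(\Omega)\subseteq\D(F_A).
\end{equation}
Hence $F_A$ is of the type \eqref{P} with $f_b\ge0$. Writing $u=u_0+K\gamma_0u$ with $u_0\in H^1_0(\Omega)$, one sees that \eqref{P} is closed if and only if $f_b$ is closed in $H^{1/2}(\Gamma)$. Conversely, a Dirichlet form with domain in $H^1(\Omega)$ which satisfies \eqref{ext} is the form of a Markovian extension.

\subsection{Regular Dirichlet forms}
Let $G$ be a Dirichlet form regular on $X$. The algebra $\C_G=\D(G)\cap C_c(X)$ contains cut-off functions, and on it $G$ has the unique Beurling--Deny decomposition
\[
G(u)=G^{(c)}(u)+\iint(u(x)-u(y))^2\,dJ+\int u^2d\kappa .
\]
The form is local, and its process is a diffusion, when $J=0$. We use three standard facts.
\begin{itemize}
\item[(R1)] $G^{(c)}(u,v)=\mu_{u,v}(X)$, where the energy measures are defined by $\int w\,d\mu_{u,u}=G^{(c)}(u,uw)-\frac12G^{(c)}(u^2,w)$. They obey the Leibniz and chain rules \cite[Section 3.2]{FOT}, and $\mu_{u,u}(\{u=c\})=0$ for all $c\in\RE$ \cite[Theorem 4.3.8]{CF}.
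\item[(R2)] A compact set $B$ is $G$-polar if and only if there are $u\in\C_G$ of arbitrarily small form norm with $u\ge1$ on $B$ \cite[Lemma 2.2.7]{FOT}.
\item[(R3)] If $\kappa$ is replaced by any Radon measure charging no $G$-polar set, the resulting form on $\C_G$ is closable and its closure $G'$ is regular \cite[Theorems 5.1.6 and 5.2.17]{CF}. Moreover $\C_{G'}=\C_G$.
\end{itemize}
For the last equality, truncate a sequence in $\C_G$ approximating $u\in\C_{G'}$, multiply it by a cut-off and use weak closedness of $G$.

\subsection{Two function spaces on a curve}
Let $n=2$, so that $\Gamma$ is a finite union of closed curves. We write $h'$ for the derivative in arc length and $\Delta h=h''$. We denote by $|x-y|$ the arc length distance, set equal to $\sigma(\Gamma)$ for points on different components. An arc is never a whole component, and $r_0$ is half the length of the shortest component. A distribution is \emph{balanced} if it annihilates the locally constant functions.

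A symmetric Borel kernel $k\ge0$ on $\Gamma\times\Gamma$ is \emph{admissible} if
\begin{equation}\label{adm}
k(x,y)+|x-y|^{-2}\asymp j(|x-y|)
\end{equation}
for some non-increasing $j$ with $\int_0^1r^2j(r)\,dr<\infty$. Here $\asymp$ means that the ratio lies between two positive constants. Examples are $k=0$, any $k\le c|x-y|^{-2}$, and any $k\asymp|x-y|^{-1-2\alpha}$ with $0<\alpha<1$. Fix such a $k$ and put
\[
f_k(h)=\iint_{\Gamma\times\Gamma}(h(x)-h(y))^2k\,d\sigma d\sigma,\qquad
\|h\|_V^2=\|h\|^2_{H^{1/2}}+f_k(h).
\]
The Hilbert space $V$ with this norm contains the Lipschitz functions. The space $W$ constructed next is $H^{1-\alpha}(\Gamma)$ when $V=H^\alpha(\Gamma)$. In particular $V=W=H^{1/2}(\Gamma)$ when $k=0$.

\begin{lemma}\label{VW}
There is a positive, increasing, concave function $\phi^*$ on $[0,\infty)$ such that the space $W$ normed by $\|g\|_W=\|\phi^*(-\Delta)^{1/2}g\|_2$ has the following properties.
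\begin{enumerate}
\item $W$ is a regular Dirichlet space on $\Gamma$ containing $H^{1/2}(\Gamma)$.
\item Differentiation maps $V$ continuously onto the balanced elements of the dual $W'$, and $W$ onto the balanced elements of $V'$.
\item If $\varphi\in C^1(\Gamma)$, $|\varphi|\le1$ and $|\varphi'|\le m$, then
\begin{equation}\label{mult}
\|\varphi g\|_W^2\le2\|g\|_W^2+4\phi^*(m^2)\|g\|_2^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(\lambda)=\int_0^{r_0}\frac{\lambda r^2}{1+\lambda r^2}j(r)\,dr$. Then $\int_0^{r_0}(1-\cos\xi r)j(r)\,dr\asymp\phi(\xi^2)$. Indeed, for $j=1_{(0,R)}$ with $R\le r_0$ both sides are comparable to $R(1\wedge\xi^2R^2)$, and our $j$ is a positive superposition of such functions. By Fourier series,
\[
\|h\|_V^2\asymp\|h\|_2^2+\|\phi(-\Delta)^{1/2}h\|_2^2 .
\]
So (2) holds with $\phi^*(\lambda)=\lambda/\phi(\lambda)$. Since $j(r)\ge cr^{-2}$ on $(0,r_0)$, we have $\phi^*(\lambda)=O(\sqrt\lambda)$ at infinity. The function $\phi$ is a complete Bernstein function, hence so is $\phi^*$, and by \cite[Proposition 7.1 and Theorem 6.2]{SSV}
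\[
\phi^*(\lambda)=c_0+\int_{(0,\infty)}\frac{\lambda}{\lambda+t}\,d\tau(t)
\]
for a positive measure $\tau$, with $c_0=1/\phi'(0)>0$. Therefore
\[
\|g\|_W^2=c_0\|g\|_2^2+\int N_t(g)\,d\tau(t),\qquad
N_t(g)=\min_{v}\big(\|g-v\|_2^2+t^{-1}\|v'\|_2^2\big).
\]
Normal contractions decrease each $N_t$, and smooth functions are dense in $W$. This gives (1). The minimizer $v=t(t-\Delta)^{-1}g$ satisfies $\|v\|_2\le\|g\|_2$. Testing $N_t(\varphi g)$ with $0$ and with $\varphi v$ gives
$N_t(\varphi g)\le2N_t(g)+2(1\wedge m^2/t)\|g\|_2^2$. Integration in $t$ gives (3).
\end{proof}

Thus $C^1(\Gamma)$ acts by multiplication on $W$ and on $W'$. Unless stated otherwise, \emph{polar}, \emph{q.e.} and the quasi continuous Borel version $\tilde g$ refer to $W$. Points are polar, by \eqref{log}. We use freely the inequality $\|g_1g_2\|_W\le\|g_1\|_\infty\|g_2\|_W+\|g_2\|_\infty\|g_1\|_W$.

Let $\M$ be the space of finite signed measures $\mu$ on $\Gamma$ with $|\mu|\in W'$. A measure whose variation is at most $c|\mu|$ is then also in $\M$. We recall the following from \cite[Theorems 2.2.2--2.2.4]{FOT}. One has $\langle\mu,g\rangle=\int\tilde g\,d\mu$ for $\mu\in\M$, $g\in W$. A Borel set is polar if and only if it is null for every positive $\mu\in\M$. A finite positive measure charging no polar set is carried by an increasing union of compact sets, on each of which it restricts to an element of $\M$.

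The next lemma adapts an approximation familiar from Markov uniqueness for weighted Dirichlet integrals (cf.\ \cite{CaF}).

\begin{lemma}\label{trunc}
Let $g\in W$ and $\Theta\in C^1_c(\RE)$, $0\le\Theta\le1$. There are $\varphi_m\in C^1(\Gamma)$, $0\le\varphi_m\le1$, such that $\varphi_mg$ is bounded in $W$ and tends to $\Theta(|g|)g$ in $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
The operator $R_m=m^2(m^2-\Delta)^{-1}$ is a contraction of $W$, and it acts on periodic functions by convolution with $\frac m2e^{-m|x|}$. So $G_m=R_m|g|\in C^1(\Gamma)$ satisfies $|R_mg|\le G_m$ and $|G_m'|\le mG_m$. Put $\varphi_m=\Theta(G_m)$. Then $|\varphi_m'|\le cm$, and the convergence in $L^2$ is clear.

If $\Theta$ vanishes outside $[-L,L]$, then $\varphi_mR_mg=\Theta(G_m)\,((-L)\vee R_mg\wedge L)$, which is bounded in $W$. By concavity, $\phi^*(m^2)(1\wedge\lambda/m^2)\le\phi^*(\lambda)$. Hence $\phi^*(m^2)\|g-R_mg\|_2^2\le\|g\|_W^2$, and also $\phi^*(c^2m^2)\le(1\vee c^2)\phi^*(m^2)$. By \eqref{mult}, $\varphi_m(g-R_mg)$ is bounded in $W$ as well.
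\end{proof}

\section{Markovian extensions - a non-closable example}
In this section $n\ge2$ is arbitrary. The example is a small perturbation of the Wentzell condition given by the Laplace--Beltrami operator.

\begin{theorem}\label{counter}
For each $\ep>0$ there is $\beta\in H^{1/2}(\Gamma)$, with $0\le\beta\le1$ and $\|1-\beta\|_{H^{1/2}}<\ep$, such that:
\begin{enumerate}
\item The form $F_N(u)+\int_\Gamma\beta|\nabla_\Gamma u|^2d\sigma$ on $C^\infty(\bar\Omega)$ is closable. Its closure is strongly local and regular on $\bar\Omega$, and it is the form of a conservative $A\in\ExM$.
\item Let $f_b$ be the boundary form of $A$. Every $h\in C^\infty(\Gamma)$ is the limit, uniformly and in $H^\alpha(\Gamma)$ for all $\alpha<1/2$, of smooth functions $h_m$ with $f_b(h_m)=0$.
\item Even the restriction of $f_b$ to $C^\infty(\Gamma)$ is not closable in $H^\alpha(\Gamma)$, $\alpha<1/2$, nor in $L^2(\Gamma,\rho)$ for any finite Borel measure $\rho$.
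\end{enumerate}
\end{theorem}

\begin{proof}
Fix a countable $C^1$-dense subset of $C^\infty(\Gamma)$. For $\theta$ in it, let $L$ be the least integer larger than $\|\theta\|_\infty$, and let $S(t)$ be the $(n-2)$-dimensional measure of $\{\theta=t\}$. By the coarea formula $\int S=\int_\Gamma|\nabla_\Gamma\theta|$. The function $S$ is continuous on the set of regular values, which is open and of full measure. For $m\ge1$ and $-Lm\le i<Lm$, choose a regular value $t_i\in I_i=(\frac im,\frac{i+1}m)$ with $S(t_i)\le m\int_{I_i}S$.

As $\theta,m,i$ vary we obtain countably many submanifolds $\{\theta=t_i\}$. For each of them take a function \eqref{log}, in such a way that the sum of their $H^{1/2}$-norms is small. Let $w$ be the sum of these functions and put $\beta=1-(w\wedge1)$. Then $\beta\ne0$, $\|1-\beta\|_{H^{1/2}}<\ep$, and $\beta$ vanishes near each of the submanifolds.

1. Let $u_m\to0$ in $L^2(\Omega)$ be Cauchy for the form. Then $u_m\to0$ in $H^1(\Omega)$, and $\nabla_\Gamma u_m$ has a limit $Y$ in $L^2(\beta\sigma)$. For every smooth tangent field $Z$ we have $Z\cdot\nabla_\Gamma u_m\to0$ in $H^{-1/2}(\Gamma)$. Pairing with $\beta\in H^{1/2}(\Gamma)$ gives $\int\beta\,Z\cdot Y\,d\sigma=0$. So $Y=0$, and the form is closable. It is strongly local, decreases under smooth contractions, and vanishes on constants. These properties pass to the closure \cite[Theorems 3.1.1 and 3.1.2]{FOT}, which satisfies \eqref{ext}.

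2. Given $\theta$ and $m$, take smooth probability densities $p_i$ supported in $I_i$. Choose the supports so close to $t_i$ that $\beta=0$ on $\theta^{-1}(\operatorname{supp}p_i)$ and $S\le S(t_i)+1$ on $\operatorname{supp}p_i$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'=\frac1m\sum p_i$. Then
\[
f_b(\Phi(\theta))=0,\qquad\|\Phi(\theta)-\theta\|_\infty\le\frac1m,\qquad
\int_\Gamma|\nabla_\Gamma\Phi(\theta)|\le\int_\Gamma|\nabla_\Gamma\theta|+2L .
\]
Letting $\theta=\theta_m\to h$ in $C^1$, we get $h_m$ with $f_b(h_m)=0$ such that $v_m=h-h_m$ tends to $0$ uniformly and is bounded in $W^{1,1}(\Gamma)$. For $0<\alpha<1/2$,
\[
\iint\frac{|v_m(x)-v_m(y)|^2}{|x-y|^{n-1+2\alpha}}\,d\sigma d\sigma\le c_\alpha\|v_m\|_\infty\|v_m\|_{W^{1,1}}\longrightarrow0 .
\]

3. Choose $h$ with $f_b(h)>0$. Then $v_m\to0$ in all the spaces named, $f_b(v_m-v_l)=0$, and $f_b(v_m)=f_b(h)$ for all $m,l$.
\end{proof}

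\section{Markovian extensions in the plane}
From now on $n=2$ and $k$ is admissible. A \emph{capacitary measure} is a Borel measure $\s$ on $\Gamma$, with values in $[0,\infty]$, which vanishes on polar sets. The form
\[
q_\s(g)=\int\tilde g^2\,d\s,\qquad W_\s=\{g\in W:q_\s(g)<\infty\},
\]
is closed in $W$, by Fatou's lemma along q.e.\ convergent subsequences. Two capacitary measures are \emph{equivalent} if they have the same $q_\s$. A \emph{scale measure on $\Gamma_0$} is a capacitary measure carried by $\Gamma_0$ which is positive on every open arc in $\Gamma_0$. Define
\begin{equation}\label{Q}
Q_\s(T)=\sup_{g\in W_\s}\big(2\langle T,g\rangle-q_\s(g)\big),\qquad e_\s(h)=Q_\s(h'),
\end{equation}
for $T\in W'$ and $h\in V$. These are closed forms in $W'$ and $V$. By the Fenchel--Moreau theorem, $q_\s$ is recovered from $Q_\s$ by the same transform.

To make \eqref{Q} explicit, take a $W$-dense sequence $g_i$ in $W_\s$ and put $g_0=\sum c_i(|g_i|\wedge1)$, with $c_i>0$ so small that $g_0\in W_\s$. Let $E=\{\tilde g_0>0\}$. Every $g\in W_\s$ vanishes q.e.\ off $E$. The functions $\varphi\tilde g_0$, $\varphi\in C^1(\Gamma)$, are dense in $L^2(E,\s)$, which we regard as a subspace of $L^2(\s)$. By the Riesz theorem, $Q_\s(T)<\infty$ if and only if there is a (unique) $T/\s\in L^2(E,\s)$ with
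\[
\langle T,g\rangle=\int(T/\s)\,\tilde g\,d\s\quad\text{for all }g\in W_\s ,
\]
and then $Q_\s(T)=\int(T/\s)^2d\s$. We write $dh/d\s=h'/\s$, so that
\[
e_\s(h)=\int\Big(\frac{dh}{d\s}\Big)^2d\s .
\]
For finite $\s$ this is the Radon--Nikodym derivative. Clearly $(\varphi T)/\s=\varphi\,(T/\s)$ for $\varphi\in C^1(\Gamma)$. Hence $T/\s$ vanishes off the support of $T$, and distributions with disjoint supports are $Q_\s$-orthogonal.

Let $\M_\s$ consist of the $\mu\in\M$ such that $\mu|_E=p\,\s|_E$ for some $p\in L^2(E,\s)$. For these $\mu/\s=p$.

\begin{lemma}\label{core}
Let $\s$ be a capacitary measure.
\begin{enumerate}
\item If $g\in W$, $r\in L^2(E,\s)$ and $\langle\mu,g\rangle=\int(\mu/\s)\,r\,d\s$ for all $\mu\in\M_\s$, then $g\in W_\s$ and $\tilde g=r$ $\s$-a.e.
\item $\M_\s$ is a core of $Q_\s$.
\item An open arc $I$ with $\s(I)>0$ contains the support of a probability measure $\mu\in\M_\s$. If $\s(I)=\infty$, then $Q_\s(\mu)$ can be made arbitrarily small.
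\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tilde g_0^2\s$ is finite, there are Borel sets $E_m\subseteq E$, increasing to $E$ up to an $\s$-null set, with $\s|_{E_m}\in\M$.

1. Taking $\mu$ carried by $\Gamma\setminus E$ gives $\tilde g=0$ q.e.\ off $E$. Taking $\mu=\s|_B$ with $B\subseteq E_m$ gives $\tilde g=r$ $\s$-a.e.\ on $E$.

2. By (1), a continuous functional on $W'\times L^2(E,\s)$ which vanishes on all pairs $(\mu,\mu/\s)$ vanishes on all pairs $(T,T/\s)$.

3. If $I\setminus E$ is not polar, a compact subset of it carries a probability measure $\mu\in\M$, and $Q_\s(\mu)=0$. Otherwise $\s(I\cap E)=\s(I)$. Then take $\mu=\s|_B/\s(B)$ for a suitable compact $B\subseteq I\cap E_m$; it has $Q_\s(\mu)=1/\s(B)$.
\end{proof}

For a scale measure $\s$ on $\Gamma_0$ put
\begin{gather*}
\C_\s=\{h\in V\cap C_c(\Gamma_0):e_\s(h)<\infty\},\\
\U_\s=\{u\in H^1(\Omega)\cap C_c(X):\gamma_0u\in\C_\s\}.
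\end{gather*}
Adding to $\s$ a capacitary measure carried by $\Gamma\setminus\Gamma_0$ does not change $e_\s$ on $V\cap C_c(\Gamma_0)$, as one sees by multiplying $g$ in \eqref{Q} by a cut-off. Call a compact $B\subseteq\Gamma_0$ \emph{$\s$-exceptional} if
\[
\inf\{\|h\|_V^2+e_\s(h):h\in\C_\s,\ h\ge1\text{ on }B\}=0 .
\]
A \emph{Wentzell pair} $(\s,\kappa)$ consists of a scale measure on $\Gamma_0$ and a positive Radon measure on $\Gamma_0$ which charges no $\s$-exceptional set. For $u\in\U_\s$ and $h=\gamma_0u$ we define
\begin{multline}\label{F}
F_{\s,\kappa}(u)=F_N(u)+\int_{\Gamma_0}\Big(\frac{dh}{d\s}\Big)^2d\s\\
+\iint_{\Gamma_0\times\Gamma_0}(h(x)-h(y))^2k\,d\sigma d\sigma+\int_{\Gamma_0}h^2d\kappa .
\end{multline}
Let $\mathsf{Ext}(\Gamma_0,k)$ be the set of $A\in\ExM$ such that $F_A$ is regular on $X$ and has jumping measure $1_{\Gamma_0\times\Gamma_0}k\,\sigma\otimes\sigma$. Thus $\mathsf{Ext}(\Gamma_0,0)$ consists of all the extensions whose forms are local and regular on $X$.

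\begin{theorem}\label{direct}
For every Wentzell pair, $F_{\s,\kappa}$ is closable. Its closure is the form of some $A_{\s,\kappa}\in\mathsf{Ext}(\Gamma_0,k)$. It has killing measure $\kappa$, and its domain meets $C_c(X)$ exactly in $\U_\s$. If $\Gamma_0=\Gamma$ and $\kappa=0$, the boundary form is $e_\s+f_k$ with domain $\D(e_\s)=\{h\in V:e_\s(h)<\infty\}$.
\end{theorem}

\begin{proof}
First let $\Gamma_0=\Gamma$, and let $F_\s$ be given by \eqref{P} with $f_b=e_\s+f_k$. It is closed, since $e_\s$ is closed in $V$.

Let $\mathscr B=\{h\in V:h'\in\M_\s\}$. Measures in $\M$ have no atoms, so these functions are continuous and of bounded variation. They form a core of $e_\s$. To see this, approximate $h'$ by elements of $\M_\s$, using Lemma \ref{core}(2). Their masses on the components of $\Gamma$ tend to $0$. Balance them by subtracting multiples of fixed probability measures from Lemma \ref{core}(3), one on each component, and take primitives.

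If $h\in\mathscr B$ and $\Phi$ is Lipschitz, then $|\Phi(h)'|\le\operatorname{Lip}(\Phi)|h'|$ as measures. Hence $\Phi(h)\in\mathscr B$ and $e_\s(\Phi(h))\le\operatorname{Lip}(\Phi)^2e_\s(h)$. In particular $\mathscr B$ is an algebra. It separates points, because it contains the locally constant functions and the primitives of differences of two probability measures from Lemma \ref{core}(3) on the same component.

The algebra $\{u\in H^1(\Omega)\cap C(\bar\Omega):\gamma_0u\in\mathscr B\}$ contains $C_c^\infty(\Omega)+K\mathscr B$. It is therefore a core of $F_\s$ and is dense in $C(\bar\Omega)$. Normal contractions preserve it and decrease $F_\s$. So $F_\s$ is a regular Dirichlet form on $\bar\Omega$. Its part $F_N+e_\s\circ\gamma_0$ is strongly local, so its jumping measure is $k\,\sigma\otimes\sigma$.

For general $\Gamma_0$ let $\bar\s=\s+\sigma|_{\Gamma\setminus\Gamma_0}$, a scale measure on $\Gamma$. Let $G$ be the closure of the restriction of $F_{\bar\s}$ to $\D(F_{\bar\s})\cap C_c(X)=\U_\s$. Then $G$ is regular on $X$, $\C_G=\U_\s$, and $G$ differs from \eqref{F} only in its killing measure. By (R2), the $G$-polar compact subsets of $\Gamma_0$ are the $\s$-exceptional sets. Now apply (R3). The resulting closure satisfies \eqref{ext}.
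\end{proof}

For the converse we need a way of recognizing the forms $q_\s$. When $\eta=0$ and $W=H^{1/2}$, the next lemma is essentially the theorem of Richter, Ross and Sundberg \cite{RRS}. Its last step is a variant of the description of closed ideals in \cite{St}.

\begin{lemma}\label{module}
Let the bounded Borel functions on $\Gamma$ act on a Hilbert space $\HH$ through a projection valued measure. Let $\eta:U\subseteq W\to\HH$ be a closed linear operator such that $\varphi g\in U$ and $\eta(\varphi g)=\varphi\,\eta g$ for all $g\in U$ and $\varphi\in C^1(\Gamma)$. Then there is a capacitary measure $\s$ with $U=W_\s$ and $\|\eta g\|^2=q_\s(g)$ on $U$.
\end{lemma}

\begin{proof}
Let $U_b=U\cap L^\infty$, and take $\Theta$ as in Lemma \ref{trunc} with $\Theta(0)=1$. For $g\in U$, that lemma and weak closedness show that $g^L=\Theta(|g|/L)g\in U_b$ and $\|\eta g^L\|\le\|\eta g\|$. Also $\|g^L\|_W\le c\|g\|_W$, and $g^L\to g$ in $L^2$ as $L\to\infty$. So $U_b$ is weakly dense, hence dense, in $U$ for the graph norm.

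Let $g\in U_b$ and $\rho_g(B)=\|1_B\eta g\|^2$. If $B$ is compact and polar, mollified equilibrium potentials of its neighbourhoods give smooth $\varphi_m\to0$ in $W$ with $0\le\varphi_m\le1$ and $\varphi_m=1$ on $B$. By weak closedness $\varphi_m\eta g\wto0$, so $1_B\eta g=0$. Thus $\rho_g$ charges no polar set. Any bounded $\psi\in W$ is the limit, in $W$ and q.e., of a uniformly bounded sequence of smooth functions. Therefore
\begin{equation}\label{psi}
\psi g\in U,\qquad\eta(\psi g)=\tilde\psi\,\eta g .
\end{equation}
For $\psi=(1-m|g|)^+$ the products $\psi g$ are normal contractions of $g$ and tend to $0$ as $m\to\infty$. Hence $\rho_g(\{\tilde g=0\})=0$.

Take a sequence $g_i\in U_b$ dense in $U$, and $c_i>0$ so small that $g_0=\sum c_ig_i^2$ converges uniformly and in graph norm. All elements of $U$ vanish q.e.\ off $E=\{\tilde g_0>0\}$. Define a capacitary measure by
\[
\s(B)=\int_{B\cap E}\tilde g_0^{-2}\,d\rho_{g_0}\quad\text{if $B\setminus E$ is polar},\qquad\s(B)=\infty\quad\text{otherwise}.
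\]
For $g\in U_b$, \eqref{psi} gives $\tilde g_0\,\eta g=\tilde g\,\eta g_0$. Since $\rho_g$ is carried by $E$, it follows that $\|\eta g\|^2=q_\s(g)$. By density this holds on $U$, and $U\subseteq W_\s$.

It remains to show that each $g\in W_\s$ lies in $U$. By truncation and weak closedness we may assume $0\le g\le1$. By the definition of $\s$, $\tilde g=0$ q.e.\ off $E$. Given $\ep>0$, choose an open set $O\supseteq\{\tilde g\ne0\}\setminus E$ such that $\tilde g$ and $\tilde g_0$ are continuous on $\Gamma\setminus O$ and the equilibrium potential $\psi_O$ has $\|\psi_O\|_W<\ep$. On the compact set $\{\tilde g\ge\ep\}\setminus O$ we have $\tilde g_0\ge\delta$ for some $\delta>0$. Hence $w=(g-\ep)^+(1-\psi_O)$ satisfies
\[
w=\frac{w}{g_0\vee\delta}\,g_0 ,
\]
and $w\in U$ by \eqref{psi}. As $\ep\to0$, $w$ stays bounded in $W$ and tends to $g$ in $L^2$, while $\|\eta w\|^2=q_\s(w)\le q_\s(g)$. So $g\in U$.
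\end{proof}

\begin{theorem}\label{converse}
Every $A\in\mathsf{Ext}(\Gamma_0,k)$ equals $A_{\s,\kappa}$ for some Wentzell pair.
\end{theorem}

\begin{proof}
\emph{1. The boundary derivation.} Let $\kappa$ be the killing measure of $F_A$ and put $\C=\D(f_b)\cap C_c(\Gamma_0)$. The elements of $\C_{F_A}$ are the $u\in H^1(\Omega)\cap C_c(X)$ with trace in $\C$. By \eqref{ext}, $\kappa(\Omega)=0$, and by \eqref{ext} and (R1), $\mu_{u,u}=\nabla u\cdot a\nabla u\,dx$ in $\Omega$. Hence, with $h=\gamma_0u$,
\begin{equation}\label{BD}
f_b(h)=\mu_{u,u}(\Gamma_0)+\iint_{\Gamma_0\times\Gamma_0}(h(x)-h(y))^2k\,d\sigma d\sigma+\int h^2d\kappa .
\end{equation}
As $k$ is bounded away from the diagonal, $\C\subseteq V$. Also $\mu_{u,u}(\Gamma_0)=0$ when $h=0$. So $\nu_{h,l}=\mu_{u,v}|_{\Gamma_0}$ depends only on the traces $h,l$ of $u,v$.

Following \cite{CS}, let $\HH$ be the Hilbert space generated by symbols $\varphi\,\partial h$, with $h\in\C$ and $\varphi$ bounded Borel on $\Gamma$, under the product
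$\langle\varphi\,\partial h,\psi\,\partial l\rangle=\int\varphi\psi\,d\nu_{h,l}$.
Multiplication on $\HH$ is given by a projection valued measure carried by $\Gamma_0$. By (R1), $\partial$ obeys the Leibniz and chain rules, and
\begin{equation}\label{level}
1_{\{h=c\}}\,\partial h=0,\qquad c\in\RE .
\end{equation}

Let $\A$ be the set of $h\in V\cap C(\Gamma)$ with the following two properties. First, $\chi h\in\C$ for all $\chi\in\C$. Second, the vectors $1_B\partial(\chi h)$ are bounded as $B\subseteq\Gamma_0$ ranges over the compact sets and $\chi\in\C$ equals $1$ on $B$. By \eqref{level} these vectors are the projections $1_B\partial h$ of a single $\partial h\in\HH$. The set $\A$ is an algebra stable under $C^1$ functions, and $\A\cap C_c(\Gamma_0)=\C$. The rules for $\partial$, including \eqref{level}, hold on $\A$. By partitions of unity in $\C$, a function which agrees near each point of $\Gamma$ with an element of $\A$ belongs to $\A$. We call this \emph{gluing}.

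For open arcs $I\Subset I'$ there is $\chi\in\A$ supported in $I'$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Indeed, each component of $I'\setminus\bar I$ contains an open arc which is either inside $\Gamma_0$ or disjoint from it. This arc supports a cut-off in $\C$, respectively a smooth one, equal to $1$ near some point. Glue the two cut-offs to the constant $1$ between these two points.

\emph{2. Closability.} We claim:
\begin{itemize}
\item[$(*)$] if $h_m\in\A$ is bounded uniformly and in $V$, $\partial h_m$ is bounded, and $h_m\to h\in C(\Gamma)$ in $L^2$, then $h\in\A$ and $\partial h_m\wto\partial h$.
\end{itemize}
For $\chi\in\C$, the sequence $f_b(\chi h_m)$ is bounded by \eqref{BD} and the Leibniz rule. Weak closedness of $f_b$ in $H^{1/2}(\Gamma)$ gives $\chi h\in\C$ and $\partial(\chi h_m)\wto\partial(\chi h)$. This proves $(*)$.

Now suppose $h_m\in\A$ tends in $V$ to a continuous $h$, with $\partial h_m$ bounded. Apply $(*)$ to $\Phi(h_m)$, where $\Phi$ is a bounded $C^1$ contraction equal to the identity on the range of $h$. We get $h\in\A$ and $\|\partial h\|\le\liminf\|\partial h_m\|$. This lower semicontinuity shows that $\partial$ is closable from $V$ to $\HH$. Its closure $\bar\partial$ satisfies $\D(\bar\partial)\cap C(\Gamma)=\A$.

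\emph{3. Multiplication of derivatives.} Let $h\in\A$, $\varphi\in C^1(\Gamma)$, and let $I\Subset I'$ be open arcs of length less than $r_0$. We show that there is $l\in\A$ with
\begin{equation}\label{key}
l'=\varphi h'\ \text{ on }I,\qquad1_I\,\partial l=1_I\,\varphi\,\partial h .
\end{equation}
Identify $I'$ with an interval. The claim is trivial for constant $\varphi$, so we may assume that $\varphi$ vanishes at the left end point of $I$. Take $\chi$ as in Step 1. Take $\Phi_\ep\in C^1(\RE)$ with $0\le\Phi_\ep'\le1$, $\Phi_\ep=0$ on $[-\ep,\ep]$ and $\Phi_\ep'=1$ outside $[-2\ep,2\ep]$. For $t\in\bar I$ and $x\in I'$ put
\[
h_{\ep,t}(x)=\chi(x)\,1_{\{x>t\}}\,\Phi_\ep(h(x)-h(t)),\qquad l_\ep(x)=\int_I\varphi'(t)\,h_{\ep,t}(x)\,dt ,
\]
and extend both functions by zero.

The function $\Phi_\ep(h-h(t))$ vanishes within a distance $\delta=\delta(\ep)>0$ of $t$. By gluing, $h_{\ep,t}\in\A$, and
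\[
\|\partial h_{\ep,t}\|\le\|\partial h\|+2\|h\|_\infty\|\partial\chi\| .
\]
The factor $1_{\{x>t\}}$ can be replaced by a function with Lipschitz constant $1/\delta$. So for fixed $\ep$ the $h_{\ep,t}$ are bounded in $V$. Apply $(*)$ to the Riemann sums of the integral, which converge uniformly. We find that $l_\ep\in\A$, that $\|\partial l_\ep\|$ is bounded independently of $\ep$, and that $1_I\partial l_\ep=1_I\varphi_\ep\,\partial h$, where
\[
\varphi_\ep(x)=\int_{I\cap\{t<x\}}\varphi'(t)\,\Phi_\ep'(h(x)-h(t))\,dt .
\]
After the integration in $t$, the bound in $V$ is uniform in $\ep$ too. Indeed, directly from the definition,
\[
|l_\ep(x)-l_\ep(y)|\le c\big(|\chi(x)-\chi(y)|+|h(x)-h(y)|+|x-y|\big)
\]
with $c$ independent of $\ep$. So $(*)$ applies to the uniform limit $l=\lim_{\ep\to0}l_\ep$.

On $I$ we have $l(x)=\int_{I\cap\{t<x\}}\varphi'(t)(h(x)-h(t))\,dt$, whence $l'=\varphi h'$. For $x\in I$ we also have $\varphi_\ep(x)\to\varphi(x)$, unless the level set $\{h=h(x)\}$ has positive length. There are only countably many such level sets, and $\partial h$ vanishes on them by \eqref{level}. This proves \eqref{key}.

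\emph{4. Duality.} Let $\G_1\subseteq W'\times\HH$ be the span of the pairs $(\varphi h',\varphi\,\partial h)$, $h\in\A$, $\varphi\in C^1(\Gamma)$, and let $\G$ be its closure. By \eqref{key} and gluing, the elements of $\G_1$ with balanced first entry are exactly the pairs $(l',\partial l)$, $l\in\A$. Being balanced amounts to finitely many continuous linear conditions, so these pairs are dense among the elements of $\G$ with balanced first entry. By Lemma \ref{VW}(2),
\begin{equation}\label{graph}
\{(T,\omega)\in\G:T\text{ balanced}\}=\{(h',\bar\partial h):h\in\D(\bar\partial)\}.
\end{equation}
In particular $(0,\omega)\in\G$ implies $\omega=0$, since $\partial$ vanishes on locally constant functions. So $\G$ is the graph of a closed operator $S$ from $W'$ to $\HH$. It has dense range and commutes with multiplication by $C^1(\Gamma)$.

Let $U$ be the set of $g\in W$ for which there is $\eta g\in\HH$ with $\langle T,g\rangle=\langle ST,\eta g\rangle$ for all $T\in\D(S)$. The operator $\eta$ satisfies the hypotheses of Lemma \ref{module}. Hence there is a capacitary measure $\bar\s$ such that
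\[
\sup_{T\in\D(S)}\big(2\langle T,g\rangle-\|ST\|^2\big)=q_{\bar\s}(g),\qquad g\in W,
\]
because the left side is $\|\eta g\|^2$ on $U$ and infinite elsewhere. By the Fenchel--Moreau theorem, $\D(Q_{\bar\s})=\D(S)$ and $Q_{\bar\s}(T)=\|ST\|^2$. By \eqref{graph}, $\D(e_{\bar\s})=\D(\bar\partial)$ and $e_{\bar\s}(h)=\|\bar\partial h\|^2$.

If $\bar\s$ vanished on an open arc, then by \eqref{Q} every $h\in\A$ would be constant there, contrary to Step 1. So $\s=\bar\s|_{\Gamma_0}$ is a scale measure on $\Gamma_0$. By Step 2, $\C_\s=\A\cap C_c(\Gamma_0)=\C$. By \eqref{BD}, $F_A$ is given by \eqref{F} on its core $\C_{F_A}=\U_\s$.

\emph{5. The killing measure.} Let $B$ be $\s$-exceptional. After truncation we have $h_m\in\C$ with $0\le h_m\le1$, $h_m=1$ on $B$, $h_m\to0$ in $V$ and $\partial h_m\to0$. Let $\chi\in\C$ equal $1$ on $B$. As in Step 2, $\chi h_m\wto0$ in $\D(f_b)$, hence in $L^2(\kappa)$. Thus $\kappa(B)=\int_B\chi h_m\,d\kappa\to0$.
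\end{proof}

Together with uniqueness, the two theorems give the classification.

\begin{theorem}\label{main}
Let $n=2$, let $\Gamma_0\subseteq\Gamma$ be open and let $k$ be admissible. The map $(\s,\kappa)\mapsto A_{\s,\kappa}$ is a bijection from the Wentzell pairs on $\Gamma_0$, with $\s$ taken up to equivalence, onto $\mathsf{Ext}(\Gamma_0,k)$.
\end{theorem}

\begin{proof}
By \eqref{Q}, $A_{\s,\kappa}$ depends on $\s$ only through $q_\s$. It remains to prove injectivity. By Theorem \ref{direct}, the extension determines $\kappa$, $\C_\s$ and the restriction of $e_\s$ to $\C_\s$. Suppose that these agree for $\s_1$ and $\s_2$.

Let $I\Subset I'\subseteq\Gamma_0$ be open arcs and let $\mu\in\M_{\s_1}$ be supported in $I$. Choose $\mu_1,\mu_2\in\M_{\s_1}$ with the same total mass as $\mu$, one supported in each component of $I'\setminus\bar I$. Then $\mu-\mu_i=h_i'$ with $h_i\in\C_{\s_1}=\C_{\s_2}$. Multiplying by cut-offs shows that $\mu,\mu_1,\mu_2\in\D(Q_{\s_2})$. As the three supports are disjoint,
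\[
Q_{\s_1}(\mu)=e_{\s_1}(h_1,h_2)=e_{\s_2}(h_1,h_2)=Q_{\s_2}(\mu).
\]
Let $g\in W$ be supported in $I$. By Lemma \ref{core}(2) and a cut-off, $q_{\s_1}(g)$ is the supremum of $2\langle\mu,g\rangle-Q_{\s_1}(\mu)$ over such $\mu$. So $q_{\s_1}(g)\le q_{\s_2}(g)$, and equality follows by symmetry. A smooth partition of unity $\sum\varphi_i^2=1$ on $\Gamma_0$ extends the equality to all $g\in W$.
\end{proof}

\section{Wentzell-type conditions and closability}
For $u\in H^1(\Omega)$ with $\nabla\cdot a\nabla u\in L^2(\Omega)$, the inward conormal derivative $\gamma_1u\in H^{-1/2}(\Gamma)$ is defined by
\[
-\int_\Omega v\,\nabla\cdot a\nabla u=F_N(u,v)+\langle\gamma_1u,\gamma_0v\rangle,\qquad v\in H^1(\Omega).
\]
Define $L_k:V\to V'$ by $\langle L_kh,l\rangle=f_k(h,l)$. In the conservative case the boundary condition is
\[
\frac{d}{dx}\frac{d}{d\s}\,\gamma_0u-L_k\gamma_0u+\gamma_1u=0,
\]
in the following sense.

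\begin{theorem}\label{bc}
Let $\Gamma_0=\Gamma$. Then $u\in\D(A_{\s,0})$ if and only if $u\in H^1(\Omega)$, $\nabla\cdot a\nabla u\in L^2(\Omega)$, $h=\gamma_0u\in\D(e_\s)$, and there is $g\in W_\s$ with
\[
\tilde g=\frac{dh}{d\s}\quad\s\text{-a.e.},\qquad g'-L_kh+\gamma_1u=0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{direct}, $u\in\D(A_{\s,0})$ if and only if the first three conditions hold and $Q_\s(h',l')=\langle\gamma_1u-L_kh,l\rangle$ for all $l\in\D(e_\s)$. The existence of $g$ implies this identity.

Conversely, the identity shows that $\gamma_1u-L_kh\in V'$ is balanced. So it equals $-g'$ for some $g\in W$, and $Q_\s(h',T)=\langle T,g\rangle$ for all balanced $T\in\D(Q_\s)$. On each component of $\Gamma$, choose the additive constant in $g$ so that this also holds for one probability measure in $\M_\s$ carried by that component. It then holds on all of $\D(Q_\s)$, and Lemma \ref{core}(1) concludes the proof.
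\end{proof}

We can now say exactly for which planar diffusions the conjecture of \cite{P} holds. Let $R$ be the union of the non-degenerate compact arcs in $\Gamma_0$ of finite $\s$-measure. It is a countable union of such arcs. The set $E$ was defined after \eqref{Q}.

\begin{theorem}\label{criterion}
Let $k=0$. The boundary form of $A_{\s,\kappa}$ is closable in $L^2(\Gamma)$ if and only if
\[
\s(E\setminus R)=0\qquad\text{and}\qquad\kappa|_{\Gamma_0\setminus R}\ll\sigma .
\]
If the first condition fails, then $f_b$ on $\C_\s$ is not closable in $L^2(\Gamma,\rho)$ for any finite measure $\rho$.
\end{theorem}

\begin{proof}
It suffices to work on the core $\C_\s$. Assume both conditions. Let $h_m\to0$ in $L^2(\Gamma)$, $dh_m/d\s\to p$ in $L^2(E,\s)$ and $h_m\to r$ in $L^2(\kappa)$. Smooth functions supported in an arc of finite $\s$-measure belong to $W_\s$. So on such an arc $h_m(y)-h_m(x)=\int_x^y(dh_m/d\s)\,d\s$. Hence $h_m$ converges uniformly there, necessarily to $0$, and $p=0$ and $r=0$ on $R$. Off $R$, the first condition gives $p=0$ and the second gives $r=0$.

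Suppose $\s(E\setminus R)>0$. Take a compact $B\subseteq(E\cap\Gamma_0)\setminus R$ with $0\ne\s|_B\in\M$. Divide $\Gamma$ into closed arcs of length less than $\delta$, and let $I_i$ be those meeting $B$. For small $\delta$ they lie in $\Gamma_0$, so $\s(I_i)=\infty$. By Lemma \ref{core}(3) there are probability measures $\mu_i\in\M_\s$ on $I_i$ with $\sum Q_\s(\mu_i)^{1/2}<\delta$. Let $h_\delta\in\C_\s$ vanish at the division points and satisfy
\[
h_\delta'=\s|_B-\sum_i\s(B\cap I_i)\,\mu_i .
\]
As $\delta\to0$ we have $\|h_\delta\|_\infty\le\max_i\s(B\cap I_i)\to0$, while $dh_\delta/d\s\to1_B\ne0$ in $L^2(\s)$. This excludes closability for every finite $\rho$.

Suppose finally that a compact $B\subseteq\Gamma_0\setminus R$ has $\sigma(B)=0<\kappa(B)$. Add to $B$ its complementary arcs of length at most $2\delta$. For small $\delta$ this gives finitely many disjoint closed arcs, possibly degenerate, with end points in $B$. Let $h_\delta=1$ on them. The adjacent arcs of length $\delta$ have infinite $\s$-measure. By Lemma \ref{core}(3) we can let $h_\delta$ decrease to $0$ across these, and vanish elsewhere, with $e_\s(h_\delta)<\delta$. Then $h_\delta\to1_B$ boundedly and pointwise, with supports in a fixed compact subset of $\Gamma_0$. So $h_\delta$ is $f_b$-Cauchy and tends to $0$ in $L^2(\Gamma)$, but $f_b(h_\delta)\to\kappa(B)>0$.
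\end{proof}

\begin{example}
Let $k=0$, $\kappa=0$ and $\Gamma_0=\Gamma$. The choice $\s=\sigma$ gives the classical condition $(\gamma_0u)''+\gamma_1u=0$, and $\s=\infty\cdot\sigma$ gives the Neumann extension.

Summing functions \eqref{log} centred at a dense sequence of points, as in Section 3, we find a non-zero $\beta\in H^{1/2}(\Gamma)$ which vanishes on a dense open set $Z$. Let $\s=\infty\cdot\sigma|_Z$. Since $q_\s(\beta)=0$, this scale measure is not equivalent to $\infty\cdot\sigma$. But $e_\s$ takes only the values $0$ and $\infty$. So the form of $A_{\s,0}$ is a proper regular restriction of $F_N$; compare \cite{QYZ}. Its boundary form is closable, and the closure is the zero form on $L^2(\Gamma)$. Thus even when $f_b$ is closable, its closure need not determine the extension.
\end{example}

\begin{example}
Let $0\le\beta\in L^1(\Gamma)$. The form $F_N(u)+f_k(\gamma_0u)+\int\beta\,|(\gamma_0u)'|^2d\sigma$ on $C^\infty(\bar\Omega)$ is closable if and only if there is $g\in W$ with
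\[
\{g\ne0\}=\{\beta>0\}\quad\sigma\text{-a.e.},\qquad\int_{\{\beta>0\}}\frac{g^2}{\beta}\,d\sigma<\infty .
\]
This is Hamza's condition \cite[Theorem 3.1.6]{FOT} with quasi open sets in place of open ones. Indeed, closability means that $h\mapsto h'$, from $C^\infty(\Gamma)\subset V$ to $L^2(\beta\sigma)$, has a densely defined adjoint. By Lemma \ref{VW}(2) the domain of the adjoint is $\{r\in L^2(\beta\sigma):r\beta\in W\}$. If $g$ exists, this domain contains the dense set of functions $\varphi g/\beta$, $\varphi\in C^1(\Gamma)$. If it contains a dense sequence $r_i$, take $g=\sum c_i|r_i|\beta$ with small $c_i>0$.
\end{example}

\begin{example}
For the extensions in Theorem \ref{main}, Step 4 of the proof of Theorem \ref{converse} gives $\int\varphi\,d\nu_{h,l}=Q_{\bar\s}(\varphi h',l')$, that is, $\nu_{h,l}=\frac{dh}{d\bar\s}\frac{dl}{d\bar\s}\,\bar\s$. So the boundary diffusion has rank at most one. We show that for general jumping measures any rank $d$ occurs. Hence no description by a scale measure holds for all regular extensions.

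Using \eqref{log} at each stage of the construction, choose a Cantor set $C\subset\Gamma$ for which there are continuous $w$ of arbitrarily small $H^{1/2}$-norm with $0\le w\le1$ and $w=1$ on $C$. Every continuous function on $C$ then extends to an element of $H^{1/2}(\Gamma)\cap C(\Gamma)$. Indeed, write it as $\sum v_m|_C$ with $v_m$ smooth and $\sum\|v_m\|_\infty<\infty$, and take $\sum w_mv_m$ for suitable such $w_m$.

Let $P\subset[0,1]$ be a Cantor set with positive measure near each of its points, and let $(s_i,t_i)$ be its bounded gaps. Let $\pi:C\to P^d$ be a homeomorphism, let $h_1,\dots,h_d$ extend its coordinates as above, and let $\rho$ be the measure on $C$ corresponding to Lebesgue measure on $P^d$. Choose $r_m\le2^{-m}$ such that each $h_i$ varies by at most $2^{-m}$ over distances less than $r_m$. Let $\sigma_{m,x}$ be the normalized arc length on $\{y:|x-y|<r_m\}$.

Let $\mathscr B$ consist of the smooth functions of $h_1,\dots,h_d$ and of finitely many smooth functions locally constant near $C$. This algebra separates points. For $h\in\mathscr B$, $h\circ\pi^{-1}$ is the restriction of a smooth $H$ on $\RE^d$. Put
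\begin{align*}
f(h)={}&\int_{P^d}|\nabla H|^2+\sum_{l=1}^d\sum_i\int_{P^{d-1}}\frac{(H_l(t_i,z)-H_l(s_i,z))^2}{t_i-s_i}\,dz\\
&+\sum_m\iint(h(x)-h(y))^2\,d\sigma_{m,x}(y)\,d\rho(x),
\end{align*}
where $H_l(t,z)$ is $H$ with $t$ in the $l$-th place. All terms are finite.

The first line is closable in $L^2(\rho)$, since on each coordinate line it is the Dirichlet integral of the function interpolated linearly across the gaps. The second line is closable in $L^2(\sigma+\rho)$, by Fatou's lemma. Now let $v_i\to0$ in $L^2(\Gamma)$ be $f$-Cauchy. The sequences $(v_i-\int v_i\,d\sigma_{m,\cdot})_m$ converge in $\ell^2(L^2(\rho))$, and each mean $\int v_i\,d\sigma_{m,\cdot}$ tends to $0$ uniformly. So all entries of the limit are equal, hence zero, and $v_i\to0$ in $L^2(\rho)$. Thus $f$ is closable in $L^2(\Gamma)$.

The closure of $F_N+f\circ\gamma_0$ on $\{u\in H^1(\Omega)\cap C(\bar\Omega):\gamma_0u\in\mathscr B\}$ is then the form of a conservative Markovian extension, regular on $\bar\Omega$. The strongly local part of $f$ is its first term, so $\nu_{h_i,h_l}=\delta_{il}\,\rho$ for $1\le i,l\le d$.
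\end{example}

\begin{remark}
Theorem \ref{main} does not depend on the smoothness of $\Gamma$. Let $\Omega\subset\RE^2$ be bounded and finitely connected, with no boundary component reduced to a point. Let $\Psi:\Omega_\circ\to\Omega$ be conformal, with $\Omega_\circ$ bounded and smooth, and identify $\partial\Omega_\circ$ with the prime end boundary of $\Omega$. The map $\Psi$ turns the integral $F_N$ into that of a smooth matrix with the same ellipticity bounds. It turns Lebesgue measure into the finite measure $|\Psi'|^2dx$.

Consider a Markovian form on a subspace of $C_c(X)$ stable under normal contractions. By truncation, its closability and the restriction of its closure to $C_c(X)$ are determined by the uniformly bounded sequences of bounded energy that converge in measure. They are therefore the same for $dx$ and for $|\Psi'|^2dx$. The inequality $F\ge F_N$ and the identity \eqref{ext} for $v\in C_c^\infty$ are preserved as well. Hence Theorem \ref{main} holds on $\Omega$, with $\Gamma$ replaced by the prime end boundary.
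\end{remark}

\end{document}
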